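\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\semipat}{2\underbracket[.5pt][1pt]{41}3}
\newcommand{\planepat}{2\underbracket[.5pt][1pt]{14}3}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}

\title{Semi-Baxter numbers and the pentagon:\\ an enumeration by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the enumeration of semi-Baxter and plane permutations, due to Bouvel, Guerrini, Rechnitzer and Rinaldi. We recover their generating function, their recurrence, and the three closed formulas that had been conjectured by Bevan. After antisymmetrization over the symmetries of a pentagon, one step in the generating tree becomes multiplication by a fixed Laurent polynomial. This expresses the semi-Baxter numbers as constant terms involving a Vandermonde determinant, and the three formulas turn out to be three expansions of one constant term. No computer algebra is needed.
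\end{abstract}

\section{Introduction}

This article is concerned with the sequence $1,2,6,23,104,530,2958,\dots$ of \emph{semi-Baxter numbers} $SB_n$. Its aim is to derive the known formulas for these numbers by an argument that can be checked entirely by hand.

A permutation $\pi=\pi_1\dots\pi_n$ is \emph{semi-Baxter} if it avoids the vincular pattern $\semipat$, which means that no indices $i<j<j+1<k$ satisfy $\pi_{j+1}<\pi_i<\pi_k<\pi_j$. It is \emph{plane} if it avoids $\planepat$, which means that no such indices satisfy $\pi_j<\pi_i<\pi_k<\pi_{j+1}$. By definition, $SB_n$ counts the semi-Baxter permutations of size $n\geq1$.

M.~Bousquet-M\'elou and S.~Butler~\cite{BB} asked for the number of plane permutations, and A.~Kasraoui~\cite{Kas} showed that it equals $SB_n$. The enumeration was achieved by M.~Bouvel, V.~Guerrini, A.~Rechnitzer and S.~Rinaldi~\cite{BGRR}. They found the generating function and a recurrence, and proved three summation formulas conjectured by D.~Bevan. We prove all these statements, which are collected in Theorem~\ref{thm:main}, without assuming any result of~\cite{BGRR}.

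\medskip

Section~\ref{sec:pent} presents the algebraic tool, a cycle of five Laurent polynomials. Section~\ref{sec:semi} compares our argument with earlier work, describes the growth of the permutations, and then states and proves the enumerative results.

\section{The pentagon recurrence and its symmetries}\label{sec:pent}

Write $\ba=1/a$ and $\bb=1/b$, and set
\[
u_1=\ba,\qquad u_2=\bb,\qquad u_3=a(1+\bb),\qquad u_4=ab(1+\ba+\bb),\qquad u_5=b(1+\ba).
\]
With indices taken modulo $5$, these satisfy the classical \emph{pentagon recurrence}, also called the Lyness cycle~\cite{Lyn}:
\begin{equation}\label{eq:pent}
u_{i-1}u_{i+1}=1+u_i .
\end{equation}
The substitution $a\leftrightarrow b$ permutes the $u_i$ as $(1\,2)(3\,5)$. The substitution $\rho$ that fixes $a$ and sends $\bb$ to $b(1+\ba)$ permutes them as $(2\,5)(3\,4)$. Hence the dihedral group $D$ of the pentagon acts on $\mathbb{Q}(a,b)$ by permuting the $u_i$. Let $\varepsilon(g)$ be $1$ for rotations and $-1$ for reflections, and define
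\[
\Alt(f)=\sum_{g\in D}\varepsilon(g)\,g(f),\qquad P=u_1u_2u_3u_4u_5,\qquad
\delta=\Alt(u_1^2u_2)=\sum_{i=1}^5u_iu_{i+1}(u_i-u_{i+1}).
\]
The operator $\Alt$ commutes with multiplication by $P$, and it kills every function fixed by a reflection. In particular, it kills every function of a single $u_i$, and every monomial of degree at most $2$ in the $u_i$.

Let $\CT$ denote the constant term in $a$ and $b$. On polynomials in the $u_i$ it is invariant under $D$: this is clear for $a\leftrightarrow b$, and $\rho$ preserves the coefficient of $b^0$. Averaging over $D$, we get, for any such polynomial $f$ and any $m\geq0$,
\begin{equation}\label{eq:avg}
\CT[f\,\delta P^m]=\tfrac1{10}\CT[\Alt(f)\,\delta P^m].
\end{equation}

\begin{lemma}\label{lem:vdm}
We have $\delta=\prod_i(u_i-u_{i+1})$ and $P\delta^2=\pm\prod_{i<j}(u_j-u_i)$.
\end{lemma}

\begin{proof}
The $32$ terms of $\prod_i(u_i-u_{i+1})$ are indexed by the set $I$ of factors in which $-u_{i+1}$ is chosen. The terms of the empty set and of the full set cancel. The others form three orbits of size $10$ under $D$, represented by $I=\{1\},\{1,2\},\{1,3\}$. So the product is $\Alt$ applied to the sum of these three terms. By eq.~\eqref{eq:pent}, they are
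\begin{align*}
-u_2^2u_3u_4u_5&=-(1+u_3)(1+u_2+u_3),\\
u_2u_3^2u_4u_5&=u_3(1+u_3)(1+u_4),\\
u_2^2u_4^2u_5&=(1+u_3)(1+u_4+u_5).
\end{align*}
The only monomial of degree greater than $2$ on the right is $u_3^2u_4$, and $\Alt(u_3^2u_4)=\delta$.

Next, eq.~\eqref{eq:pent} gives $u_{i+1}-u_{i-1}=u_i(u_{i+2}-u_{i+3})$. So the differences along the diagonals of the pentagon have product $P\delta$, while those along the sides have product $\delta$.
\end{proof}

\section{Semi-Baxter numbers}\label{sec:semi}

\subsection{Context and summary of the argument}

The proof in~\cite{BGRR} starts from a succession rule and applies the obstinate kernel method. A root of the kernel is substituted into five copies of a functional equation, and four unknown series are eliminated. Twelve coefficient extractions then give a long formula for $SB_n$. Zeilberger's algorithm turns this formula into the recurrence, with a certificate that is left to a Maple worksheet. Three more runs of the algorithm confirm Bevan's formulas, which have to be known in advance. The sequence has since been shown to count plane bipolar posets~\cite{FNS} and permutations avoiding a boxed pattern~\cite{KQX}, but we know of no other proof of these formulas.

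We keep the succession rule of~\cite{BGRR}, and reprove it in Subsection~\ref{sec:rule}. The elimination is replaced by one application of $\Alt$. Bevan's formulas are then derived all at once from Lemma~\ref{lem:vdm}, and the long formula never appears. The recurrence is proved last, when it needs only a certificate that is quadratic in the summation index.

Several ideas are borrowed. A group of order $10$ is already present in~\cite{BGRR}, in other coordinates. Extracting coefficients from an alternating sum over a whole orbit is the algebraic kernel method, as used by M.~Bousquet-M\'elou and M.~Mishna~\cite{BMM}. Lemma~\ref{lem:sym} is a terminating form of Thomae's relations, and parallels the action of $\mathfrak S_5$ on the integrals of G.~Rhin and C.~Viola~\cite{RV} (see also~\cite{KR}). The final telescoping is modeled on the classical one for Ap\'ery's numbers~\cite{vdP}.

\subsection{Succession rule for the two families}\label{sec:rule}

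Both families are closed under deletion of the last entry, so each is generated from the permutation $1$ by appending entries on the right. A permutation of size $n$ has $n+1$ \emph{sites} for the new value: the gaps between its values, the bottom and the top. A site is \emph{active} if appending a value there gives a member of the same family.

A semi-Baxter permutation has \emph{label} $(h,k)$ if it has $h$ active sites below its last entry and $k$ above. For a plane permutation, $h$ counts those above and $k$ those below.

\begin{proposition}[\cite{BGRR}]\label{prop:rule}
In both families, the permutation $1$ has label $(1,1)$, and the labels of the children of a permutation are given by
\[
(h,k)\rightsquigarrow(1,k+1),\dots,(h,k+1),\quad(h+k,1),\dots,(h+1,k).
\]
\end{proposition}

\begin{proof}
Let $\pi$ be semi-Baxter of size $n$. Each triple $\pi_{j+1}<\pi_i<\pi_j$ with $i<j$ \emph{blocks} the sites between $\pi_i$ and $\pi_j$, and the active sites are the unblocked ones. Append a value $v$ in an active site. This site splits in two, the old triples block the same sites as before, and any new triple has $\pi_nv$ as its adjacent pair.

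If $v$ is above $\pi_n$, in the $r$th active site from the top ($1\le r\le k$), there is no new triple, and the label is $(h+k+1-r,r)$. Suppose that $v$ is below $\pi_n$, in the $r$th active site from the bottom ($1\le r\le h$). The new triples block exactly the sites between $v$ and $\pi_n$ other than the lowest. That one is active, being half of the site just used. The label is therefore $(r,k+1)$.

For plane permutations, each triple $\pi_j<\pi_i<\pi_{j+1}$ with $i<j$ blocks the sites between $\pi_i$ and $\pi_{j+1}$. There is no new triple if $v$ is below $\pi_n$. If $v$ is above $\pi_n$, the new triples block exactly the sites between $\pi_n$ and $v$ other than the lowest. That one is again active, since an old triple blocking the site just above $\pi_n$ would form, with $\pi_n$, an occurrence of $\planepat$ in $\pi$. The same count applies, with top and bottom exchanged.
\end{proof}

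\subsection{Enumerative results}

Let $S_n(y,z)$ be the sum of $y^hz^k$ over the labels of the permutations of size $n$. By Proposition~\ref{prop:rule}, it is the same for both families. Thus $S_n(1,1)=SB_n$, and $S_n(y,y)$ refines this number according to active sites. Put $S(y,z)=\sum_{n\ge1}S_n(y,z)x^n$. The operator $\Omega_\geq$ deletes the negative powers of $a$.

\begin{thm}[\cite{BGRR}]\label{thm:main}
Semi-Baxter permutations and plane permutations are enumerated as follows.
\begin{enumerate}
\item[(i)] Let $W$ be the power series in $x$ defined by $W=x\ba(1+a)(W+1+a)(W+a)$. Then $S(1+a,1+a)=\Omega_\geq[F]$, where
\begin{align*}
F={}&(1+a)^2x+(\ba^5+\ba^4+2+2a)\,xW\\
&+(-\ba^5-\ba^4+\ba^3-\ba^2-\ba+1)\,xW^2+(\ba^4-\ba^2)\,xW^3 .
\end{align*}
\item[(ii)] For $n\ge2$, we have $SB_n=\dfrac{24\,N_n}{(n-1)n^2(n+1)(n+2)}$, where
\begin{align*}
N_n&=\sum_{j=0}^n\binom n{j+2}\binom{n+2}j\binom{n+j+2}{j+1}
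=\sum_{j=0}^n\binom n{j+2}\binom{n+1}j\binom{n+j+2}{j+3}\\
&=\sum_{j=0}^n\binom{n+1}{j+3}\binom{n+2}{j+1}\binom{n+j+3}{j}.
\end{align*}
\item[(iii)] With $SB_0=0$ and $SB_1=1$, we have for $n\geq2$
\[
(n+3)(n+4)\,SB_n=(11n^2+11n-6)\,SB_{n-1}+(n-2)(n-3)\,SB_{n-2}.
\]
In particular, $S(1,1)$ is D-finite.
\end{enumerate}
\end{thm}

As observed in~\cite{BGRR}, part~(i) shows that $S(1+a,1+a)$ is D-finite too, because the non-negative part of an algebraic series with Laurent polynomial coefficients is D-finite~\cite{Lip}. The expression of $SB_n$ through Ap\'ery numbers, and then its asymptotics, are deduced there from~(iii). We do not repeat these corollaries.

The whole theorem will follow from the next statement.

\begin{proposition}\label{prop:ct}
For $n\ge2$,
\begin{align}
S_n(1+a,1+a)&=-\,\Omega_\geq\big[(1+\ba)^2\,[b^1]\,\delta P^{n-2}\big],\label{eq:ref}\\
SB_n&=-\tfrac1{10}\CT\big[\delta^2P^{n-2}\big].\label{eq:ct}
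\end{align}
\end{proposition}

\subsection{Proofs of the enumerative results}

\begin{proof}[Proof of Proposition~\ref{prop:ct}]
Summing the two geometric progressions in the succession rule gives
\[
S_{n+1}(y,z)=\frac{yz}{y-1}\big(S_n(y,z)-S_n(1,z)\big)+\frac{yz}{z-y}\big(S_n(y,z)-S_n(y,y)\big).
\]
Take $y=1+a=1+1/u_1$ and $z=(1+a)(1+b)=1+u_4$. The two fractions become $yz/a$ and $z/b$, and their sum is $z(z-1)/(ab)=P$. So $G_n=\frac{a(z-1)}{y}S_n(y,z)$ satisfies
\[
G_{n+1}=P\,G_n-z(z-1)S_n(1,z)-P\,\frac{a^2}{y}S_n(y,y).
\]
Apart from a factor $P$, each of the last two terms is a function of a single $u_i$. Hence $\Alt(G_{n+1})=P\Alt(G_n)$. By eq.~\eqref{eq:pent},
\[
G_1=u_4(1+u_4)/u_1=u_3u_4u_5/u_1=u_3u_4^2-u_3u_4/u_1,
\]
and the last term is fixed by $\rho$. Therefore $\Alt(G_1)=-\delta$, and
\begin{equation}\label{eq:orbit}
\Alt(G_n)=-\delta P^{n-1}\qquad(n\geq1).
\end{equation}

We now read off a coefficient. We have $G_n=\Gamma(1/u_1,u_4)$, where each label $(h,k)$ contributes $pq(1+p)^{h-1}(1+q)^k$ to the polynomial $\Gamma(p,q)$. The ten terms of $\Alt(G_n)$ are thus $\pm\Gamma(1/u_r,u_s)$ with $s=r\pm3$. Each is a linear combination of monomials $u_r^{-i}u_s^j$ with $i,j\geq1$.

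Expand them as Laurent series in $\ba$ and $\bb$. Up to power series in $\ba,\bb$ with constant term $1$, the elements $u_1,\dots,u_5$ are $\ba,\bb,a,ab,b$. It follows that the eight terms with $s\ne4$ contain no monomial $a^\ell b$ with $\ell\ge0$:
\begin{itemize}
\item if $s\in\{1,2,3\}$, then $r\ne2$, and no positive power of $b$ occurs;
\item if $(r,s)=(3,5)$, only negative powers of $a$ occur;
\item if $(r,s)=(2,5)$, the monomials are $b^{i+j}(1+\ba)^j$, with $i+j\ge2$.
\end{itemize}
This remains true after multiplication by $(1+\ba)^2=y^2/a^2$. The two other terms are $\Gamma(a,z-1)-\Gamma(b,z-1)$. Since $[b^1](z-1)z^k=y^k(y+ka)$, the label $(h,k)$ contributes
\[
\frac{y^2}{a^2}\Big(ay^{h+k-1}(y+ka)-ay^k\Big)=(y^{k+2}+\dots+y^{k+h+1})+k\,y^{h+k+1}
\]
to $\Omega_\geq[(1+\ba)^2[b^1]\Alt(G_n)]$. This is exactly what its children contribute to $S_{n+1}(y,y)$. With eq.~\eqref{eq:orbit}, this proves eq.~\eqref{eq:ref}.

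The coefficient of $a^0$ in eq.~\eqref{eq:ref} is $SB_n=-\CT[(1+u_1)^2u_2\,\delta P^{n-2}]$. Since $\Alt((1+u_1)^2u_2)=\delta$, eq.~\eqref{eq:ct} follows from eq.~\eqref{eq:avg}.
\end{proof}

Part (i) of the theorem is eq.~\eqref{eq:ref} rewritten by Lagrange inversion. It is not needed for the other two parts.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
In $\delta=\sum_iu_iu_{i+1}(u_i-u_{i+1})$, use $u_3=a(1+u_2)$, $u_4=a(1+u_5)$ and $u_2u_5=1+\ba$. The terms $i=1,2$ add up to $\ba u_2(\ba-u_2)+au_2(1+u_2)(u_2-a-au_2)$. The terms $i=4,5$ give the opposite expression in $u_5$. The term $i=3$ is $a^3(2+\ba+u_2+u_5)(u_2-u_5)$. Hence $\delta=H(u_2)-H(u_5)$, where
\[
H(t)=(\ba^2+2a^3)\,t+(a^3-2a^2+a-\ba)\,t^2+(a-a^2)\,t^3 .
\]
Comparing the coefficients of $W$, $W^2$ and $W^3$ shows that $F=(1+a)^2x+x\ba(1+\ba)H(\ba W)$.

With $t=u_2$, we have $P=\phi(t)/t$ for $\phi(t)=(1+a)(1+t)(1+\ba+t)$, so that $t\,\partial_tP=(1+a)(u_2-u_5)$. The equation defining $W$ reads $\ba W=x\phi(\ba W)$. For $n\geq2$, Lagrange inversion gives
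\begin{align*}
[x^{n-1}]H(\ba W)&=\tfrac1{n-1}[t^{-1}]H'(t)P^{n-1}=-[t^{-1}]H(t)P^{n-2}\partial_tP\\
&=-(1+a)\,[b^0]\,(u_2-u_5)H(u_2)P^{n-2}=-(1+a)\,[b^0]\,u_2\,\delta P^{n-2}.
\end{align*}
The second equality holds because a derivative has no term in $t^{-1}$. For the last one, apply $\rho$ to $u_5H(u_2)P^{n-2}$. Thus $[x^n]F=-(1+\ba)^2[b^1]\delta P^{n-2}$, and eq.~\eqref{eq:ref} applies. Finally, $[x^1]F=(1+a)^2=S_1(1+a,1+a)$.
\end{proof}

We turn to the closed formulas, and fix $n\ge2$. For $e\in\mathbb{N}^5$, let $M(e)=\CT[u_1^{e_1}\cdots u_5^{e_5}]$. This number is unchanged when $e$ is rotated or reversed. Expanding $(1+\ba+\bb)^{e_4}=\sum_j\binom{e_4}j(1+\ba)^j\,\bb^{e_4-j}$ gives
\begin{equation}\label{eq:M}
M(e)=\sum_{j=0}^{e_4}\binom{e_4}{j}\binom{e_3}{j+e_5-e_2}\binom{e_5+j}{e_3+e_4-e_1},
\end{equation}
where $\binom pq=0$ unless $0\le q\le p$. The three sums in Theorem~\ref{thm:main}(ii) are the values of eq.~\eqref{eq:M} for
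\[
e-(n,n,n,n,n)=(1,0,0,2,2),\quad(2,0,0,1,2),\quad(0,0,1,2,2),
\]
with $j$ shifted by $1$ in the third case. These vectors differ by rotations and reversal, so the three sums have a common value $N_n$.

To connect $N_n$ with $SB_n$, let $\sigma=(\sigma_1,\dots,\sigma_5)$ run over the permutations of $(0,1,2,3,4)$, and define $e(\sigma)\in\mathbb{N}^5$ by
\[
e_i(\sigma)=n-3+\sigma_{i-1}+\sigma_{i+1}.
\]
By Lemma~\ref{lem:vdm}, $\pm P\delta^2$ is the Vandermonde determinant of the elements $1+u_i=u_{i-1}u_{i+1}$, which is $\sum_\sigma\sgn(\sigma)\prod_i(u_{i-1}u_{i+1})^{\sigma_i}$. So eq.~\eqref{eq:ct} becomes
\begin{equation}\label{eq:altM}
SB_n=\pm\frac1{10}\sum_\sigma\sgn(\sigma)\,M(e(\sigma)),
\end{equation}
with a sign independent of $n$. The next two lemmas evaluate this sum.

\begin{lemma}\label{lem:sym}
The quotient $\Phi_n=M(e(\sigma))/\prod_ie_i(\sigma)!$ does not depend on $\sigma$.
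\end{lemma}

\begin{proof}
Put $\nu=n-3$ and $j=k+\sigma_3$ in eq.~\eqref{eq:M}. The quotient is then
\begin{multline*}
\frac1{(\nu+\sigma_2+\sigma_5)!\,(\nu+\sigma_1+\sigma_3)!\,(\nu+\sigma_1+\sigma_4)!\,(\nu+\sigma_3+\sigma_4)!}\\
\times\sum_k\frac{(\nu+k+\sigma_1+\sigma_3+\sigma_4)!}{(k+\sigma_1)!\,(k+\sigma_3)!\,(k+\sigma_4)!\,(\nu-k+\sigma_2)!\,(\nu-k+\sigma_5)!},
\end{multline*}
summed over the integers $k$ for which the denominator is defined. This is symmetric in $\sigma_3$ and $\sigma_4$. The quotient is also invariant under rotation of $\sigma$, because $M$ is. A rotation and an adjacent transposition generate $\mathfrak S_5$.
\end{proof}

\begin{lemma}\label{lem:fact}
There is a constant $c$ such that, for all $n\geq2$,
\[
\sum_\sigma\sgn(\sigma)\prod_ie_i(\sigma)!=c\,(n-2)!\,(n-1)!\,n!\,(n+1)!\,(n+2)!.
\]
\end{lemma}

\begin{proof}
Put $m=n-2$, $d_i=\sigma_{i-1}+\sigma_{i+1}-1$ and $\langle d\rangle=(m+1)\cdots(m+d)$. After division by $m!^5$, the claim is that the polynomial $A(m)=\sum_\sigma\sgn(\sigma)\prod_i\langle d_i\rangle$ is a constant multiple of $B(m)=\langle1\rangle\langle2\rangle\langle3\rangle\langle4\rangle$. We show that $B$ divides $A$ and that $\deg A\le10=\deg B$.

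The pairs $\{\sigma_{i-1},\sigma_{i+1}\}$ are the edges of a $5$-cycle on $\{0,\dots,4\}$. The pairs of sum at most $3$ are $01,02,03,12$, and they cannot all be edges. Moreover, some edge at $4$ has sum at least $5$. So the $d_i$, once sorted, are at least $0,1,2,3,4$ respectively, and $B$ divides each term of $A$.

Write $\langle d\rangle=\sum_kE_k(d)\,m^{d-k}$. Since $E_0=1$ and $E_k(d)=\sum_{r=1}^drE_{k-1}(r-1)$, each $E_k$ is a polynomial of degree at most $2k$. As $\sum_id_i=15$, the coefficient of $m^{15-k}$ in $\prod_i\langle d_i\rangle$ is a polynomial of degree at most $2k$ in $\sigma_1,\dots,\sigma_5$. A monomial of degree less than $10$ in five variables has two equal exponents, so its alternating sum vanishes. This removes all terms with $k\le4$, and $\deg A\le10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For $\sigma=(2,0,1,3,4)$, we have $e(\sigma)=(n+1,n,n,n+2,n+2)$, and so $\Phi_n=N_n/\big(n!^2\,(n+1)!\,(n+2)!^2\big)$. By eq.~\eqref{eq:altM} and the two lemmas, there is a constant $C$ such that
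\[
SB_n=C\,\Phi_n\,(n-2)!\,(n-1)!\,n!\,(n+1)!\,(n+2)!=\frac{C\,N_n}{(n-1)n^2(n+1)(n+2)}.
\]
Since $SB_2=2$ and $N_2=4$, we get $C=24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The cases $n=2,3$ follow from $SB_2=2$ and $SB_3=6$. Fix $n\ge4$, and put
\[
f(j)=(n+j+1)(n-j-2)(n-j+2),\qquad g(j)=j(j+1)(j+2),
\]
\[
w_j=\frac{(n+j)!}{j!\,(j+1)!\,(j+2)!\,(n-j-2)!\,(n-j+2)!}\qquad(0\le j\le n-2).
\]
Then $w_jf(j)=w_{j+1}g(j+1)$ for $j<n-2$. The first formula of (ii) reads
\[
SB_n=\frac{24\,(n-2)!}{n(n+1)}\sum_{j=0}^{n-2}(n+j+1)(n+j+2)\,w_j .
\]
Using the same formula at $n-1$ and $n-2$, the left side of (iii) minus its right side equals $\frac{24\,(n-3)!}{(n-1)n(n+1)}\sum_{j=0}^{n-2}w_jR(j)$, where
\begin{align*}
R(j)={}&(n-2)(n-1)(n+3)(n+4)(n+j+1)(n+j+2)-(n+1)(11n^2+11n-6)f(j)\\
&-n(n+1)(n-j-3)(n-j-2)(n-j+1)(n-j+2).
\end{align*}
We claim that $R(j)=f(j)\,q(j+1)-g(j)\,q(j)$, with
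\[
q(j)=(n+1)j^2+3(2n^2+3n-3)j-(n+1)^2(11n-2).
\]
Both sides are polynomials in $j$ with leading term $-n(n+1)j^4$, so it is enough to compare them at four points. At the root $j=-1$ of $g$, both equal $-(n+1)^2(11n-2)f(-1)$. At the three roots of $f$, each side is a single product, and they agree because
\begin{gather*}
q(n-2)=-2(2n-1)(n+3)(n+4),\qquad q(n+2)=-2(2n+3)(n-2)(n-1),\\
q(-n-1)=-4(n+1)(2n-1)(2n+3).
\end{gather*}
Hence $\sum_jw_jR(j)$ telescopes to $w_{n-2}f(n-2)q(n-1)-w_0g(0)q(0)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} M.~Bousquet-M\'elou and S.~Butler, Forest-like permutations, \emph{Ann. Comb.} 11 (2007), 335--354.

\bibitem{BMM} M.~Bousquet-M\'elou and M.~Mishna, Walks with small steps in the quarter plane, \emph{Contemp. Math.} 520 (2010), 1--39.

\bibitem{BGRR} M.~Bouvel, V.~Guerrini, A.~Rechnitzer and S.~Rinaldi, Semi-Baxter and strong-Baxter: two relatives of the Baxter sequence, \emph{SIAM J. Discrete Math.} 32 (2018), 2795--2819; arXiv:1702.04529.

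\bibitem{FNS} \'E.~Fusy, E.~Narmanli and G.~Schaeffer, On the enumeration of plane bipolar posets and transversal structures, arXiv:2105.06955.

\bibitem{Kas} A.~Kasraoui, New Wilf-equivalence results for vincular patterns, \emph{European J. Combin.} 34 (2013), 322--337.

\bibitem{KQX} S.~Kitaev, D.~Qiu and C.~Xu, Coincidences and growth of boxed mesh patterns, arXiv:2609.13764.

\bibitem{KR} C.~Krattenthaler and T.~Rivoal, How can we escape Thomae's relations?, arXiv:math/0502276.

\bibitem{Lip} L.~Lipshitz, The diagonal of a D-finite power series is D-finite, \emph{J. Algebra} 113 (1988), 373--378.

\bibitem{Lyn} R.~C.~Lyness, Note 1581: Cycles, \emph{Math. Gazette} 26 (1942), 62.

\bibitem{vdP} A.~van der Poorten, A proof that Euler missed\dots\ Ap\'ery's proof of the irrationality of $\zeta(3)$, \emph{Math. Intelligencer} 1 (1979), 195--203.

\bibitem{RV} G.~Rhin and C.~Viola, On a permutation group related to $\zeta(2)$, \emph{Acta Arith.} 77 (1996), 23--56.

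\end{thebibliography}

\end{document}
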